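\documentclass{amsart}
\usepackage{fullpage,hyperref}

\title{The Exact Threshold for Rainbow Cycles of Odd Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C15, 05C38}
\keywords{Complete graph, coloring, rainbow cycle, colorful cycle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{theorem:main}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{\nearrow}
\newcommand{\dn}{\searrow}
\DeclareMathOperator{\col}{col}

\begin{document}
\begin{abstract}
For odd $n$, let $g(n)$ be the least integer such that an edge-colored complete graph with no rainbow $n$-cycle has no rainbow cycle of length $g(n)$ or more. Alexeev proved that $g(n)\le 2n^2$ and asked for the exact value. We prove that $g(n)=2n-3$ for every odd $n\ge7$. We also determine all pairs $m>n$ of opposite parity for which a rainbow $m$-cycle forces a rainbow $n$-cycle, and show that no pair with $m\le 3n/2-2$ has this property.
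\end{abstract}
\maketitle

\section{Introduction}

A cycle in an edge-colored graph is rainbow if its edges have pairwise different colors. Complete graphs without rainbow cycles of a given length have long been studied. Erd\H os, Simonovits, and S\'os \cite{ESS} asked how many colors such a graph can have, and Montellano-Ballesteros and Neumann-Lara \cite{MN} answered the question.

Ball, Pultr, and Vojt\v{e}chovsk\'y \cite{BPV} asked instead how the absence of one length affects the others. They observed that if the lengths $n$ and $m$ are both absent, then so is $n+m-2$. Alexeev \cite{A} found that an odd length has a much stronger effect: its absence excludes every length from some point $g(n)$ on, and $g(n)\le 2n^2-13n+23$ for $n\ge 5$. His computer search gave $g(5)=8$, $g(7)=11$, $g(9)=15$, and $15\le g(11)\le34$. He asked for the value of $g(n)$, and in particular whether it is subquadratic. Vojt\v{e}chovsk\'y \cite{V} proved quadratic bounds for even $n$, where congruence conditions on the longer length are unavoidable, and again asked whether the quadratic order can be improved.

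We determine $g(n)$: it equals $2n-3$ for all odd $n\ge7$. The lower bound comes from a coloring with a rainbow Hamiltonian cycle in which no odd rainbow cycle covers much more than half of the vertices. It is made from two copies of a coloring in \cite{BPV}. For the upper bound we follow \cite{A,V} in restricting the color of a chord by placing it on several $n$-cycles. The new part is a description of the colors of all chords that span $n-1$ edges of a long rainbow cycle, followed by inductions that carry this description to chords of other lengths.

The paper is arranged as follows. After recalling two known lemmas, we state the main result and give the examples. We then exclude the critical length $2n-3$, which needs an argument of its own, and after that all greater lengths. We close with the cases that remain open.

\section{Preliminaries}

\begin{definition*}
A \emph{coloring} is an arbitrary assignment $\col$ of colors to the edges of a complete graph, finite or infinite. We say that $m$ \emph{forces} $n$ if every coloring that contains a rainbow $m$-cycle also contains a rainbow $n$-cycle. Paths and cycles are written as lists of vertices. As in \cite{A}, $x\up y$ abbreviates $x,x+1,\dots,y$, and $x\dn y$ abbreviates $x,x-1,\dots,y$.
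\end{definition*}

We use two published results.

\begin{lemma}[\cite{BPV}]\label{lemma:sum}
A coloring with no rainbow $n$-cycle and no rainbow $m$-cycle has no rainbow $(n+m-2)$-cycle.
\end{lemma}

\begin{lemma}[\cite{A}]\label{lemma:alexeev}
If $n>3$ is odd, then $3n-6$ forces $n$.
\end{lemma}

\section{The Question and the Main Result}

The following combines the first two problems of \cite{A}.

\begin{question}
Which lengths $m$ force a given length $n$? For odd $n$, what is the least $g(n)$ such that every $m\ge g(n)$ forces $n$?
\end{question}

\begin{theorem}\label{theorem:main}
Let $n\ge7$ be odd. Every $m\ge2n-3$ forces $n$, and no even $m$ with $4\le m\le2n-4$ does. In particular, $g(n)=2n-3$.
\end{theorem}

The proof also shows that every $m\ge8$ forces $5$. By the computation in \cite{A}, $7$ does not force $5$, so the hypothesis $n\ge7$ is needed. Every length forces $3$, by Lemma~\ref{lemma:sum}. An odd length never forces an even one \cite{BPV}. Together with Claim~\ref{claim:half} below, this answers the first part of the question whenever the parities differ.

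\begin{corollary}\label{corollary:parity}
Let $m>n\ge3$ have opposite parity. Then $m$ forces $n$ if and only if $n$ is odd and $m\ge2n-2$.
\end{corollary}

\section{Two Examples}

Ball et al.\ \cite{BPV} avoid rainbow squares by coloring the edge between integers of opposite parity with the one of larger absolute value, and giving all other edges one common color. We join two copies of this coloring and add one more color.

\begin{claim}\label{claim:half}
For even $m\ge4$, some coloring of $K_m$ has a rainbow $m$-cycle and no odd rainbow cycle longer than $2\lfloor m/4\rfloor+1$. Hence $m$ forces no odd $n$ with $m\le2n-4$.
\end{claim}
\begin{proof}
Let $k=\lfloor m/4\rfloor$, and let $J$ consist of the $m/2$ consecutive integers starting at $-k$, so that $J\subseteq[-k,k]$. The vertex set is $\{1,2\}\times J$, and $(\sigma,i)$ has \emph{level} $|i|$. If two vertices have levels of opposite parity, the color of their edge is the vertex of higher level. Call the other edges \emph{special}. The special edge joining $(1,-k)$ and $(2,-k)$ gets a new color, and all remaining special edges share a second new color.

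The paths $\{1\}\times J$ and $\{2\}\times J$, joined by the special edges between corresponding ends, form a rainbow $m$-cycle.

An odd cycle has an odd number of special edges, so an odd rainbow cycle has exactly one. Delete it. On the remaining path, no interior vertex is higher than both its neighbors, since its two edges would then have the same color. So the levels strictly decrease and then strictly increase, and the path has at most $2k+1$ vertices. Finally, if $n$ is odd and $m\le2n-4$, then $2k+1\le n-2$.
\end{proof}

The second example works for all parities.

\begin{claim}\label{claim:threehalves}
If $n<m\le3n/2-2$, then $m$ does not force $n$.
\end{claim}
\begin{proof}
Let $d=m-n$. On the vertices $0,\dots,m-1$, put $\col(i,i+1)=i$ for $i<m-1$. For $0\le x\le d$, color the \emph{rung} $\{x,x+n-1\}$ with $d+1$ if $x\le d/2$, and with $n-2$ otherwise. These edges form a graph $H$. All other edges share one new color. The cycle $(0\up m-1)$ is rainbow.

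Let $P$ be a rainbow path in $H$ with $n$ vertices. We show that the edge joining its ends repeats a color of $P$. This suffices, since a rainbow $n$-cycle has at most one edge outside $H$.

If $P$ has no rung, its ends are joined by a rung, and $P$ has both rung colors. Suppose it has the rung at $x$. Only $2d+3<n$ vertices lie outside $R=[d+2,n-2]$, so $P$ meets $R$. The two edges leaving $R$ have the two rung colors. Thus $P$ has exactly one of these edges and exactly one rung. If $x\le d/2$, then $P$ is part of
\[(d+2\up x+n-1,\ x\dn0)\quad\text{or}\quad(d+2\up x+n-1,\ x\up d+1).\]
If $x>d/2$, then $P$ is part of
\[(n-2\dn x,\ x+n-1\up m-1)\quad\text{or}\quad(n-2\dn x,\ x+n-1\dn n-1).\]
In each case the first path has fewer than $n$ vertices. The second has exactly $n$, and the edge joining its ends has the color of its rung.
\end{proof}

\section{Building up to the Main Result}

From now on $n\ge5$ is odd, and we put
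\[r=n-2,\qquad N=r+1.\]
We consider a coloring with no rainbow $n$-cycle and with a rainbow $m$-cycle $(0\up m-1)$, where $m>n$. Vertices and colors are integers read modulo $m$, and $\col(i,i+1)=i$. Inequalities refer to the integer representatives shown.

A \emph{probe} is a rainbow path with $N$ edges. Since there is no rainbow $n$-cycle, \emph{the edge joining the ends of a probe has one of the colors of the probe}. In particular,
\[c_i:=\col(i,i+N)=i+\alpha(i)\qquad\text{with }0\le\alpha(i)\le r.\]
We call $\alpha(i)$ the \emph{lag} of $i$. Reflecting the cycle turns a chord of lag $\alpha$ into one of lag $r-\alpha$.

The first lemma uses a rotation argument of the kind found in \cite{A,V}.

\begin{lemma}\label{lemma:gap}
Let $m$ be odd, $2r+1\le m\le3r$, and $t=(m-r)/2$. The set of $i$ with $\alpha(i)<t$ is invariant under $i\mapsto i+t$, and on this set $\alpha\le r-t$.
\end{lemma}
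\begin{proof}
The cycle $(i,\ i+N\dn i+t,\ i+t+N\up i+m-1)$ has length $n$. Its colors are $c_i$, $c_{i+t}$, $[i+t,i+N)$, and $[i+t+N,i+m)$. It is rainbow if $\alpha(i)<t$ and $\alpha(i+t)>r-t$. So $\alpha(i)<t$ implies $\alpha(i+t)\le r-t<t$. Translation by $t$ therefore maps the set into itself, and hence onto itself.
\end{proof}

\begin{lemma}\label{lemma:critical}
If $n\ge7$ is odd, then $2n-3$ forces $n$.
\end{lemma}
\begin{proof}
Suppose that $m=2r+1$. Then $N=2t$ and $m=4t-1$, with $t\ge3$. As $t$ is prime to $m$, Lemma~\ref{lemma:gap} shows that either all lags are less than $t$ or none is. After a reflection, all are. For $1\le a\le z\le r$, consider the $n$-cycle
\[Z(a,z)=(0,\ N\up a+r,\ a\up z,\ z+N\up m-1).\]
It is rainbow if the chord colors $c_0,c_z,c_{a+r}$ are distinct and lie in $[0,a)\cup[z,N)\cup[a+r,z+N)$.

Let $\mu$ be the least lag, and rotate so that $\alpha(0)=\mu$. If $\mu=0$, then $Z(1,t)$ is rainbow, so $\mu\ge1$. If $a=\alpha(r)$ exceeds $\mu$, then $Z(a,r)$ is rainbow, because $c_0<a$ and $a+r=c_r<c_{a+r}<m$. Hence $\alpha(r)=\mu$. Since $r$ is prime to $m$, repeating this shows that every lag equals $\mu$. Now $Z(\mu+1,2\mu+1)$ is rainbow if $3\mu+1\le r$. Thus $3\mu\ge2t-1$, which gives $2\le\mu\le t-1\le2\mu$.

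The following three probes join $\mu$ and $-\mu$. Their colors are on the right.
\[
\begin{array}{ll}
(\mu\dn0,\ N\up m-\mu) & [0,\mu]\cup[N,m-\mu),\\[2pt]
(-\mu\up0,\ r\dn\mu) & [-\mu,0)\cup[\mu,r)\cup\{r+\mu\},\\[2pt]
(-\mu\dn1-t,\ t+1\up2t+1,\ 1\up\mu) & [1-t,-\mu)\cup\{1-t+\mu\}\cup[1,\mu)\cup\{\mu+1\}\cup[t+1,2t].
\end{array}
\]
The first two share only $\mu$ and $r+\mu$. The third has neither, since $2t<r+\mu<3t=m+1-t$. No color is left for the edge $\{\mu,-\mu\}$.
\end{proof}

\section{Proof of the Main Result}

\begin{restated}
Let $n\ge7$ be odd. Every $m\ge2n-3$ forces $n$, and no even $m$ with $4\le m\le2n-4$ does. In particular, $g(n)=2n-3$.
\end{restated}

By Claim~\ref{claim:half} and Lemma~\ref{lemma:critical}, it remains to exclude the lengths $m\ge2r+2$. We do so for all odd $n\ge5$. Take the least $m\ge2r+2$ for which our coloring has a rainbow $m$-cycle. Lemma~\ref{lemma:sum} excludes $m=2r+2$, and it also gives a rainbow $(m-r)$-cycle. Hence
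\[m=2r+2+e\qquad\text{with }1\le e\le r-1.\]
Put $q=\gcd(r,m)$, which is odd. We first give each vertex a direction (Lemma~\ref{lemma:direction}). We then exclude the case in which both directions occur (Lemma~\ref{lemma:periodic}). The remaining case is treated separately for even and odd $m$ (Lemmas~\ref{lemma:even} and~\ref{lemma:odd}).

Write $\langle x,s\rangle$ for the edge $\{x-s,x+s+1\}$. The probe $(x-s\up x,\ x+N\dn x+s+1)$ shows that
\begin{equation}\label{eq:fold}
\col\langle x,s\rangle\in[x-s,x)\cup\{c_x\}\cup[x+s+1,x+N)\qquad\text{if }\alpha(x)\le s\le r.
\end{equation}

\begin{definition*}
An integer $x$ is \emph{marked} if $\alpha(x)=0$. A vertex $i$ is \emph{forward} if $c_i$ is marked, and \emph{backward} if $\alpha(c_i-r)=r$. Reflection interchanges forward and backward chords.
\end{definition*}

\begin{lemma}\label{lemma:direction}
Each vertex is either forward or backward, but not both, and its direction depends only on its residue modulo $q$. If $u$ is forward, then $\alpha(u)<r$, the number $c_u$ is the first marked integer from $u$ on, all of $[u,c_u]$ is forward, and $\col(u,u+2r+1)=c_u$.
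\end{lemma}
\begin{proof}
Suppose a vertex is both forward and backward. After a rotation, $c_0=c_{-r}=0$. For $1\le s\le r$, equation \eqref{eq:fold} and its reflection put $\col\langle0,s\rangle$ in both $[-s,0]\cup[s+1,r]$ and $[-r,-s)\cup[0,s]$. So this color is $0$, and $(s+1\up m-s)$ is a rainbow cycle of length $m-2s$. One of these lengths is $n$ or $2n-2$, according to the parity of $m$. This is a contradiction.

Let $\gamma=\col(u,u+2r+1)$. For $u\le i\le u+r$, the path $(u\up i,\ i+N\up u+2r+1)$ is a probe. Hence $\gamma\in[u,u+2r]$, and $c_i=\gamma$ for each such $i$ with $\gamma\in[i,i+r]$. If $\gamma\le u+r$, it follows that $c_i=\gamma$ on $[u,\gamma]$, so $u$ is forward. If $\gamma\ge u+r$, then $c_i=\gamma$ on $[\gamma-r,u+r]$, so $u+r$ is backward.

Thus $u$ is forward whenever $u+r$ is, and $u+r$ is backward whenever $u$ is. Both sets are therefore invariant under translation by $r$, hence by $q$, and together they cover all vertices. If $u$ is forward, then $u+r$ is not backward, so $\gamma<u+r$. The remaining assertions follow from $c_i=\gamma$ on $[u,\gamma]$.
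\end{proof}

Let $\rho=r/q$ and $M=m/q$. These are coprime, $\rho$ is odd, and $M\ge2\rho+1$. If $\rho=1$, then $m=3r$, contrary to Lemma~\ref{lemma:alexeev}. So $\rho\ge3$. Cut the cycle into the \emph{pieces} $T_k=(kq-q+1\up kq)$, for $k\in\Z/M\Z$. We say that $T_k$ \emph{owns} the colors $kq-q+1,\dots,kq$.

\begin{lemma}\label{lemma:pieces}
Suppose that every multiple of $q$ is marked. For $k\ne l$, the edge from the last vertex of $T_k$ to the first vertex of $T_l$ has color $kq$.
\end{lemma}
\begin{proof}
Call $j$ a \emph{step} if the assertion holds whenever $l=k+j$. Then $1$ and $\rho+1$ are steps. A \emph{route} is a sequence of $\rho+2$ distinct residues modulo $M$ whose successive differences are steps. A route from $0$ to $j$ gives a probe from the last vertex of $T_0$, through $\rho$ whole pieces, to the first vertex of $T_j$. Its colors are $0$ and those owned by these $\rho$ pieces. Routes can be translated. So $j$ is a step if there are routes from $0$ to $j$ with no interior residue common to all of them.

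\emph{If $j$ is a step and $\rho\le j<M-\rho$, then $j+\rho$ is a step.} Use the routes $(0\up y,\ y+j\up j+\rho)$ with $0\le y\le\rho$. An interior residue $w$ is avoided by taking $y=\min(w-1,\rho)$.

\emph{If $-b$ is a step and $1\le b\le\rho$, then $2\rho-b$ is a step.} The routes
\[(0,\ -b,\ \rho+1-b\up2\rho-b),\qquad(0,\ -b\up-1,\ \rho\up2\rho-b),\qquad(0\up\rho-1,\ 2\rho,\ 2\rho-b)\]
have a common interior residue only if $M=2\rho+b$, and then it is $2\rho$. For $b\ge2$, this residue is avoided by the route $(0\up\rho-2,\ 2\rho-1,\ 2\rho-1-b,\ 2\rho-b)$. For $b=1$ and $M=2\rho+1$, note that $-\rho\equiv\rho+1$ is a step, so $\rho$ is a step by the case $b=\rho$. Now use the route $(0,\ \rho,\ \rho+1,\ 1,\ \rho+2\up2\rho-1)$.

On $[\rho,M-1]$, these two rules together add $\rho$ modulo $M-\rho$. This map has a single orbit, so every element of the interval is a step. That is, $-1,\dots,-(M-\rho)$ are steps. Finally, let $2\le j<\rho$. Any $\rho$ of the at least $\rho+1$ integers strictly between $j$ and $M$, taken in decreasing order, form the interior of a route from $M$ to $j$. Hence $j$ is a step.
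\end{proof}

\begin{lemma}\label{lemma:periodic}
Not every integer is marked, and all vertices have the same direction.
\end{lemma}
\begin{proof}
Suppose first that every integer is marked. If $q=1$, Lemma~\ref{lemma:pieces} gives $\col(0,-1)=0$, which is false. So $q=2p+1\ge3$.

Let $u$ and $v$ be the last vertices of two pieces. Choose two other pieces $T_k$ and $T_{k+\rho}$, and let $i$ be the $p$th vertex of $T_k$. Go from $u$ to the first vertex of $T_k$, up to $i$, and across to $i+N$. Go from $v$ through $\rho-1$ further pieces to the first vertex of $T_{k+\rho}$, and up to $i+N$. By Lemma~\ref{lemma:pieces}, these two paths form a rainbow path with $(p+1)+((\rho-1)q+1+p)=N$ edges. Its colors are $u$, $v$, and colors owned by the $\rho+1$ chosen pieces. Since $M\ge7$ and $M\ge\rho+4$, the choice can avoid any one further piece. Therefore $\col(u,v)\in\{u,v\}$.

We finish with a triangle, as in Alexeev's proof of Lemma~\ref{lemma:alexeev}. The last vertices of three pieces can be named $u,v,w$ so that $\col(u,v)=u$ and $\col(v,w)=v$. Follow $u,v,w$ by $\rho-1$ other pieces and then by the piece ending at $u$. This is a rainbow cycle of length $\rho q+2=n$, a contradiction.

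Suppose next that both directions occur. Then $q=2p+1\ge3$, and we may assume that $0$ is forward and $1$ is backward. By Lemma~\ref{lemma:direction}, every multiple of $q$ is marked. By reflection, each $s_k=kq+1$ has lag $r$. The reflection $x\mapsto2-x$ interchanges these two facts, so Lemma~\ref{lemma:pieces} applies to the reflected cycle and gives
\[\col(s_k+1,s_l)=s_k\qquad\text{for }l\not\equiv k+1\pmod M.\]
The same reflection permutes the chords $\{i_k,i_k+N\}$, where $i_k=s_k+p$, and reverses their direction. So we may assume that the $i_k$ are forward. Then $c_{i_k}\in[i_k,s_{k+1})$. The cycle
\[(s_2\up i_0+N,\ \ i_0\dn s_0,\ \ s_1+1\up i_1,\ \ i_1+N\dn s_{\rho+1}+1)\]
has length $r+4p+4-2q=n$. Its colors are $[s_0,i_0)$, $c_{i_0}$, $[s_1,i_1)$, $c_{i_1}$, $[s_2,i_0+N)$, and $[s_{\rho+1},i_1+N)$. It is rainbow, a contradiction.
\end{proof}

After a reflection, all vertices are forward. The marked integers then divide the cycle into \emph{blocks}, which are intervals of vertices whose last vertex is their only marked one. The block of $u$ ends at $c_u$, and
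\begin{equation}\label{eq:block}
\col(u,u+N)=\col(u,u-e-1)=c_u.
\end{equation}
Let $A$ be the largest lag, so that $1\le A<r$. The largest block has $A+1$ vertices, and any $A+1$ consecutive integers include a marked one.

\begin{lemma}\label{lemma:even}
The length $m$ is not even.
\end{lemma}
\begin{proof}
Suppose that $e=2h$.

\emph{Step 1. If $h<s\le r$ and $\col\langle x,s\rangle\in[x-s,x+h]$, then $[x+h+1,x+s]$ contains a marked integer.}

Otherwise $i=x+h+1$ has $c_i>x+s$, and $(i\up x+s+1,\ x-s+m\dn i+N)$ is a rainbow $n$-cycle. By Lemma~\ref{lemma:direction}, the hypothesis holds for $s=r$ and every $x$. Hence $A\le r-h-1$.

\emph{Step 2. If $w$ is the first vertex of a block, $\ell\equiv-1\pmod{e+2}$, and $0<\ell\le r-A+e+1$, then $\col(w,w-\ell)=c_w$.}

We use induction on $\ell$. The case $\ell=e+1$ is \eqref{eq:block}. For larger $\ell$, take $w=0$ and put $k=\ell-e-2$ and $\gamma=\col(0,-\ell)$. Note that $\ell$ is odd and $A<N-k$. The probes
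\[(0,\ -k\up i,\ i+N\up m-\ell),\qquad i\in\{-k,-1\},\]
show that $\gamma\in\{c_0,c_{-k}\}\cup[r,m-\ell)$. Since $-1$ is marked, \eqref{eq:fold} applies with $x=-(\ell+1)/2$ and $s=(\ell-1)/2$, and it gives $\gamma\in[-\ell,r)$. So $\gamma\in\{c_0,c_{-k}\}$.

Suppose that $\gamma=c_{-k}$. Apply \eqref{eq:fold} with $x=s=(m-\ell-1)/2$, which lies in $[A,r]$. It gives $c_{-k}<-(\ell+e+1)/2\le-(e+2)$. So $y=c_{-k}+1$ is the first vertex of a block, and $y\le-(e+2)$. By induction,
\[(0\up y+m-N,\ \ y,\ \ y-k\up-\ell)\]
is a probe, because $A<N-k$ gives $c_{y+m-N}<y-k+m$. This probe does not have the color $y-1=\gamma$, a contradiction.

\emph{Step 3. $A\le e$.}

Suppose that $A>e$, and let $[0,A]$ be a block. Let $w$ be the first vertex of the block of $r$, so that $A<w\le r$. Choose $j\in[A-e-1,A]$ with $\ell:=w-j\equiv-1\pmod{e+2}$. By Step~2, the $n$-cycle
\[(j\dn0,\ \ -\ell\up-1,\ \ r\dn w)\]
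has the colors $[0,j)$, $A$, $[w,r)$, $c_w$, and $[-\ell,-1]$. It is rainbow, since $r\le c_w\le w+A<m-\ell$. This is a contradiction.

\emph{Step 4. A shorter rainbow cycle.}

Steps 1 and 3 give $2A<r+h$. Call the pair $(x,s)$ \emph{inner} if $\col\langle x,s\rangle\in[x-s,x+s]$. The edge $\langle x,s\rangle$ is also $\langle x+m/2,\ r+h-s\rangle$. Applying \eqref{eq:fold} to the second description, we obtain
\begin{equation}\label{eq:early}
\col\langle x,s\rangle\in[x-s,x-h)\qquad\text{if $(x,s)$ is inner, $s\ge h$, and $\alpha(x+m/2)\le r+h-s$.}
\end{equation}

Write $r+h$ as a sum of two integers, neither divisible by $h+1$, that differ by at most $3$, and by at most $2$ if $h=1$. For $h\ge2$, one of three consecutive choices works. For $h=1$, take both integers odd. Both lie in $[h,(r+2h+1)/2]$. Take an edge whose two descriptions have these values of $s$, with $x$ marked in the description with the smaller value. The larger value exceeds $A$, so \eqref{eq:fold} applies to both descriptions, and one of them is inner. We thus have a pair $(x,s)$ with
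\[\col\langle x,s\rangle\in[x-s,x-h),\qquad 2s\le r+2h+1,\qquad h+1\nmid s.\]

Suppose that $s>h$. Put $s'=s-h-1$, and let $y$ be the last marked integer up to $x+s$. Step~1 gives $y+s'\ge x+s$, and Step~3 gives $y-s'>x-h$. Also $y+N\le x-s+m$. So
\[(y-s'\up y,\ \ y+N\up x-s+m,\ \ x+s+1\up y+s'+1)\]
is a probe. The colors it shares with the set in \eqref{eq:fold} for $\langle y,s'\rangle$ are $[y-s',y]$. Hence $(y,s')$ is inner. If $s'>h$, then \eqref{eq:early} applies, because $r+h-s'>A$, and we repeat the argument.

We end with an inner pair $(x,s)$ with $1\le s\le h$. Then $(x+s+1\up x-s+m)$ is a rainbow cycle of length $m-2s\ge2r+2$, contrary to the choice of $m$.
\end{proof}

\begin{lemma}\label{lemma:odd}
The length $m$ is not odd.
\end{lemma}
\begin{proof}
Suppose that $e$ is odd. Put $t=(m-r)/2$ and $\tau=r-t$, so that $t-\tau=e+2$ and $2\tau+2=r-e$. The lags take every value from $0$ to $A$, so Lemma~\ref{lemma:gap} gives $A\le\tau$.

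\emph{Step 1. $A\le e$.}

Suppose that $A>e$. A \emph{descent} is a path made of \emph{walks} $v\to v-1$ inside a block and \emph{jumps} $v\to v-e-1$ that land in a lower block. Let it run from $a$ down to $b$ and have $L$ edges. Its \emph{weight} is $L+a-b$, to which a walk contributes $2$ and a jump contributes $e+2$. By \eqref{eq:block}, a descent is rainbow, its colors lie in $[b,c_a]$, and it does not use $c_b$.

Suppose the weight is $2\tau+2$ and $L\ge A-e$. Continue the descent by $b+N\up a+m-N$ and return to $a$. The resulting cycle has $L+2+(a-b+e)=n$ edges. Since $N-(a-b)=L+e+1>A$, we have $c_a<b+N$ and $c_{a+m-N}<b+m$. So the cycle is rainbow, and it suffices to find such a descent.

Let $[0,A]$ be a block. Start at $A$, and repeatedly walk to the first vertex of the current block and then jump. Stop the last time we stand at the first vertex $z$ of a block with even weight $W\le2\tau$. This is well defined because $2A\le2\tau$. Let $f\le A$ be the number of vertices below $z-e-1$ in the block of $z-e-1$. For $\max(0,f-e)\le j\le f$, we may continue with a jump, $j$ walks, and another jump. The weight becomes $W+2(e+2)+2j$.

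If this is at most $2\tau+2$ for $j=f$, then by the choice of $z$ further walks bring it to exactly $2\tau+2$. We are also done if some allowed $j$ gives exactly $2\tau+2$. In both cases $L\ge A$. Otherwise the least allowed $j$ gives $2\tau+2+2k$ with $1\le k\le e+1+j$. If $k\le A$, delete the first $k$ walks. This leaves $L\ge A-k+j+2>A-e$ edges, as required.

The only remaining case is $k=A+1$. Then $f=A$ and $W=2\tau$, so $z-e$ is the first vertex of a block. We arrange to leave from $z+1$ instead of $z$. If $z$ was reached by a walk, delete that walk. If it was reached by a jump, append the edge from $z$ to $z+1$, which does not change the weight. Now jump to $z-e$ and on to $z-2e-1$. The path still has the color properties of a descent, and its weight exceeds $2\tau+2$ by $2e$ or $2e+2$, respectively. Delete the first $e$ or $e+1$ walks. Again $L>A-e$.

\emph{Step 2. $\col(u,u+t+1)=c_u$ for all $u$.}

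We now have $1\le A\le\min(e,\tau)$, so $2A<t$. Call $\ell$ \emph{good} if $\col(u,u+\ell)=c_u$ for all $u$. Let
\[I=[\tau+A+1,\ \tau+A+2t].\]
We prove two rules for good $\ell\in I$: if $\ell\le t+A$, then $\ell+r$ is good, and if $\ell>t+A$, then $\ell-e-2$ is good. Together these rules add $r$ modulo $2t$ on $I$, and $\gcd(r,2t)=q$. Both $N$ and $t+1$ lie in $I$ and are congruent to $1$ modulo $q$. As $N$ is good, Step~2 will follow. In proving the rules we take $u=0$.

Let $\ell\le t+A$. The paths $(0\up y,\ y+\ell\up\ell+r)$ with $0\le y\le r$ are probes. The one with $y=0$ has the colors $\{c_0\}\cup[\ell,\ell+r)$. The one with $y\ge1$ misses $y+\ell-1$, because $A<\ell-1$. So $\col(0,\ell+r)=c_0$.

Let $\ell>t+A$, and put $\lambda=\ell-e-2$ and $\gamma=\col(0,\lambda)$. Then $\tau+A<\lambda\le r+\tau+A$. Put $\delta=m-N$. Let $x\ge m-A-1$ be the last marked integer below $m$, and let $j=\min(\lambda+\delta,x)$. From $2A<t$ we get $j\ge\ell$ and $j-\delta>\tau+A$. Thus
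\[Q=(0\up\tau,\ \tau+\ell\dn\lambda)\qquad\text{and}\qquad P_i=(0\up i,\ i+\ell\up j,\ j-\delta\up\lambda),\quad 0\le i\le\min(\tau,j-\ell),\]
are probes. Their colors are, respectively,
\[[0,\tau)\cup\{c_\tau\}\cup[\lambda,\tau+\ell)\qquad\text{and}\qquad[0,i)\cup\{c_i\}\cup[j-\delta,\lambda)\cup[i+\ell,j)\cup\{c_j\},\]
where $j\le c_j\le x$. Comparing $Q$ with $P_0$ gives $\gamma\in\{c_0\}\cup[\ell,\tau+\ell)$. If $\tau+\ell\le j$, then $P_\tau$ gives $\gamma=c_0$.

Otherwise $j=x<\tau+\ell$, and $P_{x-\ell}$ gives $\gamma\in\{c_0,x\}$. Let $x'\ge m-2A-2$ be the marked integer preceding $x$, and put $y=\min(x',2r)$. Since $A<t$ and $3A\le\tau+2e$, we have $y>r+\tau+A\ge\lambda$. Since $\ell\ge m-A-\tau$, we have $\ell+N-m\ge t+1-A>A$. Therefore
\[(0\up y-N,\ \ y,\ \ y+\ell-m\up\lambda)\]
is a probe. All its colors lie in $[0,x']$, so again $\gamma=c_0$.

\emph{Step 3. A rainbow $n$-cycle.}

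Since $A\ge1$, some $x$ is not marked. The cycle $(x+1,\ x,\ x+t+1\up x-t+m)$ has length $m-2t+2=n$. By Step~2, its two chords have the colors $c_{x-t}\in[x-t,x)$ and $c_x\in(x,x+t]$. Its other colors are $x$ and $[x+t+1,x-t+m)$. It is rainbow, a contradiction.
\end{proof}

Lemmas~\ref{lemma:even} and~\ref{lemma:odd} show that no such $m$ exists. This completes the proof of Theorem~\ref{theorem:main}.

\section{Further Directions}

For odd $n$, Theorem~\ref{theorem:main} and Claim~\ref{claim:threehalves} decide whether $m>n$ forces $n$ except when $m$ is odd and $3n/2-2<m<2n-3$. We have not settled this range. The coloring of Claim~\ref{claim:half} is of no use there, since its long rainbow cycles are all even.

\begin{problem}
For odd $n$, does every odd $m\ge(3/2+o(1))n$ force $n$? The computation in \cite{A} that $13$ forces $9$ shows that odd lengths below $2n-3$ can do so.
\end{problem}

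\begin{problem}
For even $n$, find the exact point from which every $m\equiv2\pmod{\gcd(n-2,4)}$ forces $n$. Such a point exists by \cite{V}, and Claim~\ref{claim:threehalves} shows that it is at least $3n/2-O(1)$.
\end{problem}

\end{document}
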